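# A short proof for sure-almost-sure window mean payoff in Markov decision processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sure-almost-sure problem in a Markov decision process (MDP) asks for one strategy that meets a threshold α on every outcome and a threshold β with probability 1. Gaba and Guha showed that it is in P for fixed window mean payoff, with the window length ℓ in unary, and in NP ∩ coNP for bounded window mean payoff. We give a short proof of both theorems, including their memory bounds. The winning region is computed by one loop over three sets of vertices. Its only test is a two-table version of the usual recurrence for closing a window, and one correctness argument serves both objectives. We also show that the memory bound O(|V|·ℓ) is tight, and we recover the sure-limit-sure results.

## 1 Introduction

**Beyond worst-case synthesis.** A controller may have to give a hard guarantee against every behaviour of its environment, and a better guarantee when the environment follows a stochastic model. Beyond worst-case synthesis [BFRR17] asks for a single strategy that does both.

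**Window mean payoff.** Window objectives [CDRR15] put a deadline on the mean-payoff objective. From some point on, every shortfall with respect to the threshold must be made up within ℓ steps. The deadline is part of the input for the fixed objective FWMP. It may depend on the play for the bounded objective BWMP.

**Related work.** Sure satisfaction of window mean payoff was solved in [CDRR15], and almost-sure satisfaction in [BDOR20, DGG25]. Combinations of sure and almost-sure parity objectives are treated in [BRR17, CP19, DG26]. Applying these directly to windows means recording the current shortfall in the state, which is exponential for payoffs in binary.

The closest work is that of Gaba and Guha [GG26], to whom the theorems reproved here are due. Their proof passes through a chain of three problems:

1. a sure direct window objective with an almost-sure Büchi objective, in an MDP with rescaled probabilities;
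2. a sure direct window objective with positive reachability;
3. a window game on an auxiliary MDP, built each time an edge is tested.

**Contributions.** We keep their idea of growing the winning region in layers from the vertices where β can be ensured surely. We replace the whole chain of problems by one recurrence, equations (1) and (2) below. It asks whether one window can be closed inside a set Y on all outcomes, and inside a smaller set X on at least one outcome.

This local test suffices for the following reason. Along a successful outcome of a winning strategy, once windows have started closing on time, the *last* vertex outside X passes it.

The table lists what we prove. Here n is the number of vertices, W the largest absolute integer payoff, p the least transition probability, and ε ≤ 1/2 the allowed error. SAS and SLS stand for sure-almost-sure and sure-limit-sure.

| Problem | Complexity | Memory, lower bound | Memory, upper bound |
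|---|---|---|---|
| SAS, FWMP (Theorem 11) | P | $\Omega(n\ell)$ | $O(n\ell)$ |
| SAS, BWMP (Theorem 14) | NP ∩ coNP | $\Omega(nW)$ | $O(n^3W)$ |
| SLS, FWMP (Theorem 17) | P | $\Omega((1-\varepsilon)/p^{n-2}+\ell)$ | $O(n\log(1/\varepsilon)/p^{n-1}+\ell)$ |
| SLS, BWMP (Theorem 17) | NP ∩ coNP | $\Omega((1-\varepsilon)/p^{n-2})$ | $O(n\log(1/\varepsilon)/p^{n-1})$ |

The first lower bound improves the bound $\Omega(\max\{n,\ell\})$ of [GG26]. We use no result of that paper. The results on games and MDPs that we import are Facts 1–3, each of which concerns a single objective.

**Organization.** Sections 2 and 3 fix the definitions. Section 4 treats sure-almost-sure satisfaction and Section 5 sure-limit-sure satisfaction. Section 6 compares the proof with earlier work.

## 2 Preliminaries

**Markov decision processes.** An MDP is a finite directed graph $(V,E)$ with $n=|V|$ and rational payoffs $w$ on the edges. Every vertex $v$ has a non-empty set $E(v)$ of out-neighbours. The vertices are partitioned into $V_1$ and $V_\Diamond$. At a vertex of $V_1$ the player chooses the next vertex. At a vertex $v\in V_\Diamond$ the next vertex is drawn from a fixed distribution with support $E(v)$. We write $p$ for the least positive probability in these distributions, with $p=1$ if there are none.

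A *play* is an infinite path. The *length* of a finite path is its number of edges, and its *payoff* is the sum of their payoffs.

**Strategies.** As in [GG26], a strategy is deterministic: it maps each finite path ending in $V_1$ to an out-neighbour of the last vertex. Its *memory* is the least number of states of a Mealy machine that implements it while reading the visited vertices.

Given an initial vertex, the *outcomes* of a strategy are the plays consistent with it, and its *histories* are their finite prefixes. After any history, each consistent continuation of length $j$ has conditional probability at least $p^j$. A set of plays is satisfied *surely* if it contains all outcomes, and *almost surely* if it has probability 1.

**Reachability and energy games.** We use two standard results.

**Fact 1** ([BK08, Chapter 10]). *In an MDP, the supremum of the probability of reaching a given set is attained by a memoryless strategy. The vertices where it equals 1 can be computed in polynomial time.*

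**Fact 2** ([BFLMS08, BCDGR11]). *Consider a finite system with one equation for each variable $x$, of the form*
$$x=\max\{0,\ \min_j\,(c_j+y_j)\}\qquad\text{or}\qquad x=\max\{0,\ \max_j\,(c_j+y_j)\},$$
*where the $y_j$ are variables and the $c_j$ are integers in binary. Its least solution over $\mathbb N\cup\{\infty\}$ can be computed in polynomial time with an oracle in NP ∩ coNP.*

This least solution is the vector of minimal initial credits in the energy game with weights $-c_j$. It is found by binary search, since deciding whether a given credit suffices is in NP ∩ coNP. Recall also that $\mathrm P^{\mathrm{NP}\cap\mathrm{coNP}}=\mathrm{NP}\cap\mathrm{coNP}$.

## 3 Window mean-payoff objectives

**Windows.** An *open γ-window of length $k$* is a path of length $k$ whose prefixes of positive length all have mean payoff below γ. A play satisfies $\mathrm{FWMP}(\ell,\gamma)$ if open γ-windows of length ℓ start at only finitely many of its positions. It satisfies $\mathrm{BWMP}(\gamma)$ if it satisfies $\mathrm{FWMP}(k,\gamma)$ for some $k\ge1$.

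We write $\varphi(\gamma)$ for either objective. In the fixed case the only *admissible* length is ℓ. In the bounded case every $k\ge1$ is admissible. Thus
$$\varphi(\gamma)=\bigcup_{k\text{ admissible}}\mathrm{FWMP}(k,\gamma).$$
This objective is independent of finite prefixes, and it implies that the limit superior of the mean payoff is at least γ.

**Fact 3** ([CDRR15], [DGG25, Section 4]). *The sure winning region for $\mathrm{FWMP}(\ell,\gamma)$ can be computed in polynomial time when ℓ is in unary. A strategy with memory ℓ wins from all of it, and memory $\ell-1$ can be necessary. Membership in the sure winning region for $\mathrm{BWMP}(\gamma)$ is in NP ∩ coNP, and a memoryless strategy wins from all of it.*

**Decision and synthesis problems.** A vertex is *SAS-winning* if some strategy from it satisfies $\varphi(\alpha)$ surely and $\varphi(\beta)$ almost surely. It is *SLS-winning* if, for every $\varepsilon>0$, some strategy from it satisfies $\varphi(\alpha)$ surely and $\varphi(\beta)$ with probability at least $1-\varepsilon$.

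Replacing β by $\max\{\alpha,\beta\}$ changes neither problem. After shifting and scaling, we may therefore assume that $\alpha=0\le\beta$ and that the payoffs are integers of absolute value at most $W$, with $W\ge1$. Memory bounds involving $W$ refer to these integer payoffs.

Throughout, **$T$ denotes the sure winning region for $\varphi(\beta)$**. The following lemma is a variant of observations in [BDOR20, DGG25].

**Lemma 4.** *Under every strategy, the outcomes that satisfy $\varphi(\beta)$ and never visit $T$ have probability 0.*

*Proof.* Fix an admissible $k$, and call an open β-window of length $k$ a *failure*. From a vertex outside $T$, no strategy avoids failures forever on all outcomes. Apply König's lemma to the finitely branching tree of finite-horizon strategies that avoid failures. It gives an $N$ such that every strategy, from every vertex outside $T$, has a history of length $N$ containing a failure.

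So after any history ending outside $T$, the next $N$ steps contain a failure with probability at least $p^N$. Hence almost every outcome that avoids $T$ has infinitely many failures and violates $\mathrm{FWMP}(k,\beta)$. There are only countably many $k$. ∎

## 4 Sure-almost-sure satisfaction

### 4.1 Sure-almost-sure satisfaction of FWMP

Algorithm 1 computes the SAS-winning vertices. Everything up to Theorem 9 is proved for both objectives, with ℓ an admissible length, so that Section 4.2 can reuse it.

**Algorithm 1.**

```
Z ← T;  X ← T;  Y ← V
while Y ≠ Z do
    if some v is ℓ-good for (Z,X,Y) then  X ← X ∪ {v}      (grow)
    else if X ≠ Y then                    Y ← X;  X ← Z    (shrink)
    else                                  Z ← X;  Y ← V    (accept)
return Z
```

**Description of Algorithm 1.** The algorithm maintains $T\subseteq Z\subseteq X\subseteq Y$. The vertices of $Z$ are known to be winning, those of $Y$ are candidates, and those of $X$ are candidates known to make progress towards $Z$.

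The test uses two tables, one for each $A\in\{X,Y\}$. Put $g_0^A(v)=0$ and, for $i\ge0$,

$$
f_i^A(v)=\begin{cases}+\infty & v\in Z,\\ \max\{0,\,g_i^A(v)\} & v\in A\setminus Z,\\ -\infty & v\notin A,\end{cases}\tag{1}
$$

$$
g_{i+1}^A(v)=\begin{cases}\displaystyle\max_{u\in E(v)}\big(w(v,u)+f_i^A(u)\big) & v\in V_1,\\[2mm] \displaystyle\min\Big\{\max_{u\in E(v)}\big(w(v,u)+f_i^A(u)\big),\ \min_{u\in E(v)}\big(w(v,u)+f_i^Y(u)\big)\Big\} & v\in V_\Diamond.\end{cases}\tag{2}
$$

For $k\geq 1$, a vertex $v$ is **$k$-good** for $(Z,X,Y)$ if $v\in Y\setminus X$ and $g_k^X(v)\ge0$.

Informally, $g_i^A(v)$ is the payoff that the player can be sure to collect within $i$ steps, staying in $Y$ on all outcomes and in $A$ on at least one. Arrival in $Z$ counts as an infinite payoff.

There are at most $n$ consecutive grow steps. There are at most $n$ shrink steps for each value of $Z$, and each accept step enlarges $Z$. So the loop ends after $O(n^3)$ iterations.

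**Proof of correctness of Algorithm 1.** The first two lemmas translate between strategies and tables, for fixed sets $Z\subseteq X\subseteq Y$. For a number $d$, the *$d$-prefix* of a play is its shortest prefix of positive length that ends in $Z$ or has payoff at least $d$. A path *moves within* $A$ if all its vertices after the first lie in $A$.

**Lemma 5.** *Let $i\ge1$ and $A\in\{X,Y\}$. Suppose that, under some strategy from $v$, every outcome has a $d$-prefix of length at most $i$ that moves within $Y$, and at least one of these prefixes moves within $A$. Then $g_i^A(v)\ge d$.*

*Proof.* We use induction on $i$. Take one of the $d$-prefixes, say $vu\cdots$, and let it move within $B\in\{A,Y\}$. We claim that $w(v,u)+f_{i-1}^B(u)\ge d$.

If the prefix is just $vu$, then either $u\in Z$, or $w(v,u)\ge d$ and $f^B_{i-1}(u)\ge0$. Otherwise $i\ge2$ and $u\in B\setminus Z$. The induction hypothesis, applied to the strategy continued after $vu$, then gives $g_{i-1}^B(u)\ge d-w(v,u)$. This proves the claim.

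The claim for the prefix that moves within $A$ bounds the maximum in (2). If $v\in V_\Diamond$, then every $u\in E(v)$ is the second vertex of some $d$-prefix, and the claim with $B=Y$ bounds the inner minimum. ∎

**Lemma 6.** *From an ℓ-good vertex $v$, the player can play a finite* round*, using $2\ell$ memory states, such that:*

1. *the round has length between 1 and ℓ and ends in $Y$;*
2. *if it ends outside $Z$, then each of its suffixes has non-negative payoff;*
3. *with probability at least $p^\ell$, it ends in $X$.*

*Proof.* The player stores a pair $(A,i)$, initially $(X,\ell)$. The invariant at the current vertex $x$ is that $i\ge1$ and $g_i^A(x)\ge0$.

The *planned* successor of $x$ is the $u\in E(x)$ that maximises $w(x,u)+f_{i-1}^A(u)$, with ties broken in a fixed way. If $x\in V_1$, the player moves there. Let $u$ now be the vertex actually reached. Put $B=A$ if it is the planned one, and $B=Y$ otherwise. By (2),
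$$w(x,u)+f_{i-1}^B(u)\ \ge\ g_i^A(x)\ \ge\ 0.\tag{3}$$
In particular $u\in B$. The round ends if $u\in Z$ or $f_{i-1}^B(u)=0$. Otherwise $g_{i-1}^B(u)=f_{i-1}^B(u)>0$, which forces $i-1\ge1$, and the round continues with $(B,i-1)$. This proves item 1.

If the round ends outside $Z$, then the last value of $f$ is 0. Applying (3) backwards from the end shows that the suffix starting at $x$ has payoff at least $g_i^A(x)\ge0$. This is item 2. If all moves are as planned, then $B=X$ throughout, which gives item 3.

The planned successor need not be stored. While $A=X$ it is determined by $v$ and $i$, and once $A=Y$ it does not affect the update. ∎

**Lemma 7.** *Every vertex returned by Algorithm 1 is SAS-winning, by a strategy with memory $O(n\ell)$.*

*Proof.* Let $T=Z_0\subsetneq Z_1\subsetneq\dots\subsetneq Z_m$ be the successive values of $Z$. A vertex $v\in Z_j\setminus Z_{j-1}$ has *level* $j$. When $v$ was added to $X$ for the last time, it was ℓ-good for a triple $(Z_{j-1},X_v,Z_j)$. Order the vertices of $Z_m\setminus T$ by the time of their last addition. Then $X_v$ consists of $T$ and of vertices earlier than $v$.

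The strategy plays one round after another, using for each the triple of its starting vertex. On reaching $T$, it switches to the sure strategy for $\varphi(\beta)$ from Fact 3. Before that, it remembers only the starting vertex of the round and the pair $(A,i)$. Its memory is therefore $O(n\ell)$.

An outcome that reaches $T$ satisfies $\varphi(\beta)$, and hence $\varphi(0)$. On any other outcome, the levels of the starting vertices never increase, by Lemma 6(1). They are thus eventually equal to some $j$. From then on no round ends in $Z_{j-1}$, so by Lemma 6(2) no open 0-window of length ℓ occurs. Hence $\varphi(0)$ holds surely.

By Lemma 6(3), each round ends in $T$ or at an earlier vertex with probability at least $p^\ell$. So from the start of any round, $T$ is reached within $n$ rounds with probability at least $p^{n\ell}$. Hence $T$ is reached almost surely. ∎

**Lemma 8.** *Let $Z\supseteq T$, and suppose that some vertex outside $Z$ is SAS-winning. Then there are a set $U\supsetneq Z$ and an admissible $k$ with the following property. If $Z\subseteq X\subseteq Y$, $U\subseteq Y$ and $U\not\subseteq X$, then some vertex is $k$-good for $(Z,X,Y)$.*

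*Proof.* Let σ win from a vertex outside $Z$, and let $H$ be the set of its histories that avoid $Z$. There are $h\in H$ and an admissible $k$ such that

> (∗) no extension of $h$ in $H$ contains an open 0-window of length $k$ that starts at or after the end of $h$.

Indeed, otherwise we could keep extending a history in $H$, adding a new open window each time and using every admissible length infinitely often. The limit would be an outcome of σ that violates $\varphi(0)$.

Let $U$ consist of $Z$ and the last vertices of all extensions of $h$ in $H$, including $h$ itself. Then $U\supsetneq Z$.

Let $X$ and $Y$ be as in the statement. Since $U\not\subseteq X$, some extension $h'\in H$ of $h$ ends outside $X$. By Lemma 4, σ reaches $T$ almost surely. As $h'$ has positive probability, some outcome π extending $h'$ reaches $T\subseteq Z$. Let $h''$ be the longest prefix of π that lies in $H$ and ends outside $X$. It extends $h'$, so its last vertex $v$ lies in $U\setminus X\subseteq Y\setminus X$.

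Continue σ after $h''$, and view this as a strategy from $v$. By (∗), each of its outcomes has a 0-prefix of length at most $k$. By the definition of $U$, each of these prefixes moves within $U\subseteq Y$. By the choice of $h''$, the one that follows π moves within $X$. Lemma 5 gives $g_k^X(v)\ge0$. ∎

**Theorem 9.** *Suppose that, for every triple, a vertex that is $k$-good for some admissible $k$ is also ℓ-good. Then Algorithm 1 returns exactly the SAS-winning vertices. In particular it does so for FWMP, where ℓ is the only admissible length.*

*Proof.* Lemma 7 gives one inclusion. Suppose that a winning vertex lies outside the returned set $Z$, and take $U$ from Lemma 8. When $Z$ receives its final value, we have $Y=V\supseteq U$.

Afterwards $Y$ changes only in shrink steps, which occur only when no vertex is ℓ-good. By Lemma 8 we then have $U\subseteq X$, so the assignment $Y\leftarrow X$ preserves $U\subseteq Y$. At termination $U\subseteq Y=Z$, a contradiction. ∎

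**Memory requirement.** The upper bound is in Lemma 7. For the lower bound we combine the two memory examples of [GG26], a hub with several cycles and a self-loop that repays a shortfall.

**Example 10.** Let $\ell\ge2$, $q=\ell-1$, $m\ge1$ and $\beta=2$. The vertices are $a,c,v_0,\dots,v_m$, and only $v_0$ is probabilistic. The edges are as follows.

| Edge | Payoff |
|---|---|
| $a\to a$ | $1$ |
| $a\to v_i$ for $0\le i<m$ | $iq+1$ |
| $v_i\to a$ for $1\le i\le m$ | $-iq$ |
| $v_0\to v_m$ and $v_0\to c$ | $0$ |
| $c\to c$ | $2$ |

The vertex $v_0$ is SAS-winning. After the edge $v_i\to a$, the player loops $q-1$ times and then moves to $v_{i-1}$. These ℓ edges have total payoff 0, and only edges $v_i\to a$ are negative. The play keeps returning to $v_0$ until it enters $c$.

Now take any finite-memory winning strategy from $v_0$, and consider its outcome in which $v_0$ always moves to $v_m$. This outcome violates $\varphi(2)$, since every cycle avoiding $c$ has mean payoff at most 1. So it has probability 0, which means that it visits $v_0$ infinitely often.

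A segment between consecutive visits to $v_0$ that visits $a$ exactly $r$ times has payoff $r-mq$. If $r<mq$ held for all segments, they would have bounded length and negative payoff, and the outcome would violate $\varphi(0)$. So some segment has $r\ge mq$. The memory states at its $r$ visits to $a$ are distinct, because a repetition would make the play cycle forever without returning to $v_0$. The memory is therefore at least $mq=(n-3)(\ell-1)$. ◁

**Complexity.** The set $T$ is computed by Fact 3. One iteration fills the two tables in $O(\ell|E|)$ arithmetic operations, and their finite entries have absolute value at most $\ell W$. The loop thus takes $O(n^3\ell|E|)$ operations on numbers of polynomial size.

**Theorem 11.** *For FWMP with ℓ in unary, the SAS problem is in P. Memory $O(n\ell)$ suffices. For all $n\ge4$ and $\ell\ge2$, memory $(n-3)(\ell-1)$ can be necessary.*

### 4.2 Sure-almost-sure satisfaction of BWMP

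It remains to find a length that satisfies the hypothesis of Theorem 9, and to run the test without filling tables of that length.

**Lemma 12.** *Let $L=4n^2W+1$ and $Z\subseteq X\subseteq Y$. A vertex that is $k$-good for some $k$ is $L$-good. The $L$-good vertices can be computed in polynomial time with an oracle in NP ∩ coNP.*

*Proof.* Call the pairs $x=(A,v)$ with $A\in\{X,Y\}$ and $v\in A\setminus Z$ *variables*, and write $f_i(x)=f_i^A(v)$. There are at most $2n$ variables. By (1) and (2), $f_{i+1}(x)$ is built by min and max from the constants $0,\pm\infty$ and from terms $c+f_i(y)$ with $|c|\le W$. Since $0=f_0\le f_1$, the sequence $f_i$ is non-decreasing. So is $g_i$ for $i\ge1$.

Say that $x$ *rises at time $i$* if $f_i(x)<f_{i+1}(x)$. If this happens with $i\ge1$, then some term crosses the value $f_i(x)$:
$$c+f_{i-1}(y)\ \le\ f_i(x)\ <\ c+f_i(y).$$
Thus $y$ rises at time $i-1$, and $f_{i-1}(y)\le f_i(x)+W$. Repeating this gives variables $x=x_i,x_{i-1},\dots,x_0$ such that $x_j$ rises at time $j$, and the natural numbers $a_j=f_j(x_j)$ satisfy $a_{j-1}\le a_j+W$.

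Read this sequence from $j=i$ downwards. When a variable reappears, its value is strictly smaller than before. So the pairs $(x_j,a_j)$ are distinct. Moreover, the largest value seen so far grows only when a new variable appears, and then by at most $W$. If $a_i<W$, all the $a_j$ are therefore below $2nW$, and $i+1\le 2n\cdot2nW=L-1$.

It follows that $\min\{f_i,W\}$ is constant for $i\ge L-1$. Whether $g_{i+1}^X(v)\ge0$ depends only on $\min\{f_i,W\}$. Together with monotonicity, this proves the first claim. It also shows that $L$-goodness can be decided by evaluating (2) on $f_\infty=\lim_i f_i$.

The limit $f_\infty$ is the least solution over $\mathbb N\cup\{\infty\}$ of (1) and (2), with the index $i$ dropped and $g$ substituted into (1). Because $\max\{0,\cdot\}$ distributes over min and max, the following replacements preserve that solution:

- replace each term $+\infty$ by a new variable $s$ with $s=\max\{0,1+s\}$;
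- replace each term $-\infty$ by a new variable $t$ with $t=\max\{0,t\}$;
- replace the inner maximum at each probabilistic vertex by a new variable, equal to the larger of that maximum and 0.

The resulting system has the form required by Fact 2. ∎

By Theorem 9 and Lemma 12, Algorithm 1 with $\ell=L$ computes the SAS-winning vertices for BWMP.

**Memory requirement.** Lemma 7 gives the upper bound $O(nL)=O(n^3W)$. The lower bound is essentially the example of [GG26].

**Example 13.** In Example 10 take $m=1$, and replace the edge $v_1\to a$ by a path of $j$ edges of payoff $-W$ each, where $W\ge2$. Then $n=j+3$. The player wins by looping $jW-1$ times at $a$ before each move to $v_0$. A segment with $r$ visits to $a$ now has payoff $r-jW$. The argument of Example 10 shows that memory $jW=(n-3)W$ is necessary. ◁

**Complexity.** By Fact 3 and Lemma 12, the set $T$ and each of the $O(n^3)$ iterations can be computed in polynomial time with an oracle in NP ∩ coNP.

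**Theorem 14.** *For BWMP, the SAS problem is in NP ∩ coNP. Memory $O(n^3W)$ suffices, and memory $\Omega(nW)$ can be necessary.*

## 5 Sure-limit-sure for FWMP and BWMP

The characterisation and the strategy in this section are those of [GG26]. Lemma 4 proves them for both objectives at once.

Let $S\supseteq T$ be the sure winning region for $\varphi(0)$. By prefix independence, a strategy that satisfies $\varphi(0)$ surely never leaves $S$. Hence every vertex of $S$ has an out-neighbour in $S$, and every probabilistic vertex of $S$ has all its out-neighbours in $S$. So the restriction to $S$ is an MDP.

**Theorem 15.** *A vertex $v$ is SLS-winning if and only if $v\in S$ and $T$ can be reached almost surely from $v$ in the restriction to $S$.*

*Proof.* If $v$ is SLS-winning, its strategies stay in $S$. By Lemma 4 they reach $T$ with probabilities arbitrarily close to 1. By Fact 1, probability 1 is attained.

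Conversely, take a memoryless strategy in $S$ that reaches $T$ almost surely from $v$. Every vertex that it can visit before $T$ has a consistent path to $T$ of length at most $n-1$. Let $0<\varepsilon<1$ and
$$N=n\,\big\lceil p^{-(n-1)}\ln(1/\varepsilon)\big\rceil .$$
The strategy misses $T$ for $N$ steps with probability at most $(1-p^{n-1})^{N/n}\le\varepsilon$. Follow it until $T$ is reached or $N$ steps have passed. Then switch to a sure strategy, for $\varphi(\beta)$ in the first case and for $\varphi(0)$ in the second. ∎

**Memory requirement.** By Fact 3, this strategy has memory $N+O(\ell)$ for FWMP and $N+O(1)$ for BWMP. Taking $\beta=\alpha$ in Fact 3 shows that memory $\ell-1$ can be necessary for FWMP. The dependence on $p$ comes from a shortened form of the chain used in [GG26].

**Example 16.** Let $p\le1/2$ and $\beta=1$. The player owns $a$ and $c$, which have self-loops of payoff 0 and 1 respectively. There is an edge $a\to v_1$. For $1\le i\le m$, the probabilistic vertex $v_i$ moves to $v_{i+1}$ with probability $p$ and to $a$ otherwise, where $v_{m+1}=c$. All edges other than the self-loops have payoff $-1$. Here $n=m+2$ and $T=\{c\}$, and $a$ is SLS-winning by Theorem 15.

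Take a strategy with memory $M$ that satisfies $\varphi(0)$ surely. No outcome takes $a\to v_1$ twice from the same memory state, since the negative cycle in between could then be repeated forever. So there are at most $M$ attempts to reach $c$, each succeeding with probability $p^m$. Success probability $1-\varepsilon$ requires $M\ge(1-\varepsilon)/p^{n-2}$. ◁

In [GG26] this lower bound is written as $\Omega((1-\varepsilon)/p^{n})$, and the family given there has exponent $(n-1)/2$. Example 16 yields the written bound for each fixed $p\le 1/2$. The exponent $n$ cannot hold uniformly in $p$, because the upper bound above has exponent $n-1$.

**Complexity.** The condition of Theorem 15 is checked by two uses of Fact 3 and one use of Fact 1.

**Theorem 17.** *The SLS problem is in P for FWMP with ℓ in unary, and in NP ∩ coNP for BWMP. For error $\varepsilon\le1/2$, memory $O(n\log(1/\varepsilon)/p^{n-1})$ suffices for BWMP, and memory $\Omega((1-\varepsilon)/p^{n-2})$ can be necessary. For FWMP both bounds hold with an additional term ℓ.*

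## 6 Discussion

**Novelty.** Several ingredients are borrowed.

- The table for $A=Y$ is the good-window recurrence of [CDRR15], with a target set added.
- Closing windows with only a step counter follows [DGG25].
- The alternation of grow and shrink steps is the classical fixed point for almost-sure reachability [dAHK07], with rounds in place of single moves.
- Treating a probabilistic vertex as both cooperative and adversarial is familiar from energy Büchi MDPs [CD11].
- The layering above $T$ comes from [GG26].

The new steps are the coupling of the two tables in (2), and Lemma 8, which shows directly that this test finds every winning vertex. Together they remove the intermediate objectives, the auxiliary MDPs and the separate attractor computations.

**Vertices instead of edges.** Our test also avoids a difficulty in the edge test of [GG26], as written in the arXiv version. That test confines the player to accepted edges on *every* branch that has used only accepted edges so far. Equation (2) confines just one branch to $X$.

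To see the difference, let $\ell=3$, $\alpha=0$ and $\beta=1$. Let $s,u,c$ belong to the player and let $r,t$ be probabilistic, with edges
$$s\xrightarrow{-1}r,\quad r\xrightarrow{1}t,\quad r\xrightarrow{0}u,\quad u\xrightarrow{0}t,\quad u\xrightarrow{1}s,\quad t\xrightarrow{0}s,\quad t\xrightarrow{0}c,\quad c\xrightarrow{1}c.$$
Always moving from $u$ to $s$ is SAS-winning from every vertex. Suppose that the edge test, with target $\{t\}$, first accepts $(u,t)$, $(r,t)$ and $(r,u)$. It then rejects $(s,r)$ because of the open window $s\,r\,u\,t$, and only $c$ is reported as winning. So the order in which edges are tested cannot be arbitrary. The statements of the two SAS theorems are unaffected, as Section 4 shows.

**Future work.** For FWMP, the memory needed for SAS is now known up to a constant factor. For BWMP, Theorem 14 leaves a factor $n^2$ between the bounds.
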